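\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\title[A short proof that hyperbolic knots are not generic]{A short proof that hyperbolic knots\\ are not generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\crn}{\operatorname{cr}}
\newcommand{\inr}{\operatorname{int}}
\newcommand{\sm}{\setminus}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Belousov and Malyutin: among the prime knots with at most $n$ crossings, the share of hyperbolic knots does not tend to~$1$, and the share of satellites of a given nontrivial knot does not tend to~$0$. We use satellites of winding number zero, whose primality follows from the nontriviality of one element of a knot group.
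\end{abstract}

\maketitle

Belousov and Malyutin~\cite{BM19} disproved the conjecture, recorded in~\cite[p.\,119]{Ad94}, that almost all prime knots are hyperbolic when knots are ordered by crossing number. They also showed that the satellites of any one nontrivial knot are not negligible in this order. Their note supplies the last step of an argument whose other steps are in~\cite{Mal18} and~\cite{Mal19}, and we know of no other proof. Here we derive both results (Theorems~\ref{th:hyp} and~\ref{th:sat} below) from three short lemmas. No result of those three papers is assumed.

The plan is Malyutin's: tie a knot $K$ into two neighboring strands of a prime knot~$P$, show that the resulting satellite is prime and determines~$P$, and count. We shorten both topological steps. In the known proof, a Wirtinger argument gives an ``insoluble'' crossing, this gives a locally trivial tangle, and a study of tangles then gives primality. We take two strands running in \emph{opposite} directions. Linking numbers then keep decomposing spheres off the companion torus, and the Wirtinger argument gives primality directly, with no crossings to classify and no $2$-string tangles. To recover~$P$, the paper~\cite{Mal19} uses the JSJ decomposition, a case analysis of its Seifert pieces, and the Gordon--Luecke theorem. We need none of these. We extend to all prime companions an annulus argument used in~\cite{Mal18} for hyperbolic ones, and observe that untying operations in disjoint places commute.

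As in those papers, knots are tame and are counted up to homeomorphism of pairs $(S^3,L)$. Alexander's theorem on spheres and the loop theorem are used freely.

\begin{definition}[belts]
A \emph{belt} of an oriented diagram of a knot~$P$ is a small round circle $C\subset S^3\sm P$ surrounding two edges of the diagram at a place where they run side by side in opposite directions (see Fig.~\ref{fig:belt}). Thus $C$ is unknotted and has linking number zero with~$P$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
[scale=0.85,
strand/.style={white,double=black,very thick,double distance=1.2pt},
belt/.style={white,double=gray,very thick,double distance=0.8pt}]
\draw[belt] (0.8,1.3) arc (90:270:0.2 and 1.3);
\draw[strand] (1.5,-1.5)--(-1,1);
\draw[strand] (-1,-1)--(1.5,1.5);
\draw[belt] (0.8,-1.3) arc (-90:90:0.2 and 1.3);
\draw[-stealth,line width=1.2pt] (1.6,-1.6)--(1.2,-1.2);
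\draw[-stealth,line width=1.2pt] (1.3,1.3)--(1.65,1.65);
\draw (1.85,-1.3) node {$a$};
\draw (1.85,1.3) node {$b$};
\draw (1.35,0) node {$C$};
\end{tikzpicture}
\caption{A belt next to a crossing.}
\label{fig:belt}
\end{figure}

The proof of the first lemma is the Wirtinger argument of~\cite[Lemma~1]{BM19}.

\begin{lemma}
\label{lem:belt}
In every diagram of a nontrivial knot $P$, some belt is not nullhomotopic in $S^3\sm P$.
\end{lemma}

\begin{proof}
At a crossing, let $a$ and $b$ be the Wirtinger generators of the incoming underpass and of the overpass. The belt in Fig.~\ref{fig:belt} represents $ab^{-1}$, up to conjugation and inversion. If it is nullhomotopic, then $a=b$, and the generator of the outgoing underpass is $b^{\pm1}ab^{\mp1}=a$. If this happens at every crossing, then, traveling along~$P$, we find that all generators are equal. The knot group is then cyclic, so $P$ is trivial.
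\end{proof}

Let $K$ be a nontrivial knot. A \emph{$K$-torus} is a closed tubular neighborhood $V$ of a knot of type~$K$. Its \emph{longitude} is the essential curve on $\partial V$ that is nullhomologous in the exterior $E=S^3\sm\inr V$. A knot $L\subset\inr V$ is \emph{essential} in $V$ if it lies in no ball in~$V$. Since $\partial V$ is incompressible in~$E$, this is equivalent to the incompressibility of $\partial V$ in $S^3\sm L$. If, in addition, $L$ is not a core of~$V$, then $L$ is a \emph{satellite} of~$K$. We call a knot \emph{$K$-free} if it is essential in no $K$-torus, that is, if it is neither $K$ nor a satellite of~$K$.

\begin{definition}[untying and tying]
To \emph{untie} a $K$-torus $V$ is to replace its exterior by a solid torus $W$ in which the longitude of $V$ bounds a disk. The result $\Sigma=V\cup W$ is a $3$-sphere in which $V$ is unknotted. For a knot $L\subset\inr V$, we write $L_V$ for the knot type of $(\Sigma,L)$.

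Conversely, let $C$ be a belt of a diagram of~$P$. The exterior of $C$ is an unknotted solid torus containing~$P$. Map it homeomorphically onto a $K$-torus~$V$, longitude to longitude. We say that the image $L$ of $P$ is obtained by \emph{tying $K$ at~$C$}. Untying $V$ restores the original picture: $L_V=P$, and $C$ is the core of~$W$.
\end{definition}

Tying is done by knotting the tube that carries the two strands through~$C$. Take a diagram of $K$ with $k$ crossings and writhe~$w$, cut it open, double it, add $|w|$ full twists to cancel the writhe, and insert the result into the two edges at~$C$. This adds $4k+2|w|$ crossings to the diagram of~$P$.

Untying does not affect anything that lies in a ball $B\subset\inr V$. Indeed, the complement of $\inr B$ is a ball both in $S^3$ and in~$\Sigma$, so
\begin{equation}
\label{eq:ball}
\text{the identity map of $B$ extends to a homeomorphism $S^3\to\Sigma$.}
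\end{equation}
In particular, $L_V=L$ if $L$ is not essential in~$V$.

\begin{lemma}
\label{lem:prime}
Let $P$ be prime and let $C$ be a belt that is not nullhomotopic in $S^3\sm P$. Then tying a nontrivial knot $K$ at $C$ gives a prime satellite $L$ of~$K$.
\end{lemma}

\begin{proof}
If $L$ lay in a ball in~$V$, then the complementary ball in $\Sigma$ would contain $C$ and miss~$P$, and $C$ would be nullhomotopic. So $L$ is essential in~$V$. Since $C$ has linking number zero with~$P$, the knot $L$ is nullhomologous in~$V$. Hence $L$ is not a core, and it is a satellite of~$K$. In particular, it is nontrivial.

Let $S\subset S^3$ be a sphere meeting $L$ transversely in two points and transverse to~$\partial V$. A circle on $S$ separating these two points has linking number $\pm1$ with~$L$, whereas every circle on $\partial V$ has linking number zero with~$L$. Thus each circle of $S\cap\partial V$ bounds a disk in $S\sm L$. As $\partial V$ is incompressible in the irreducible manifold $S^3\sm L$, we can remove these circles, innermost first, by an isotopy of $S$ supported away from~$L$. Now the exterior of $V$ lies on one side of~$S$, and the other side is a ball $B\subset\inr V$.

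In $\Sigma$, the complementary ball $B'=\Sigma\sm\inr B$ contains~$C$. If the arc $B'\cap P$ were unknotted in~$B'$, then $\pi_1(B'\sm P)$ would be generated by a meridian of~$P$, and $C$, having linking number zero, would be nullhomotopic. So this arc is knotted. Since $P$ is prime, the arc $B\cap P=B\cap L$ is unknotted in~$B$. Therefore $L$ is prime.
\end{proof}

The next lemma is a variant of~\cite[Proposition~1(iii)]{Mal19}. Its proof uses two classical facts.
\begin{itemize}
\item[(A)] In the exterior of a prime knot, a properly embedded incompressible annulus is either boundary parallel or a cabling annulus (torus knots count as cables). In the second case, each of its boundary circles runs exactly once along the knot. See~\cite[Lemma~15.26]{BZ03}.
\item[(B)] A satellite has larger bridge number than its companion, so no knot is a satellite of itself. See~\cite{Sch54} or~\cite{Schl03}.
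\end{itemize}

\begin{lemma}
\label{lem:unique}
Let $K$ be prime, and let a knot $L$ be essential in two $K$-tori $V_1$ and~$V_2$. If $L_{V_1}$ and $L_{V_2}$ are both $K$-free, then $L_{V_1}=L_{V_2}$.
\end{lemma}

\begin{proof}
Put $T_i=\partial V_i$ and $E_i=S^3\sm\inr V_i$. Move $V_2$ by an isotopy fixing $L$ so that $T_2$ meets $T_1$ transversely in as few circles as possible. Both tori are incompressible in $S^3\sm L$, so each such circle is essential on both.

Suppose that there are such circles. They cut $T_2$ into incompressible annuli, which lie alternately in $E_1$ and in~$V_1$. By minimality, none of these annuli is parallel into $T_1$ through a region missing~$L$. Applying (A) to an annulus in~$E_1$, we see that the circles run exactly once along~$V_1$. An annulus in a solid torus with such a boundary is boundary parallel on \emph{both} sides. But $L$ lies on only one side of an annulus of $T_2\cap V_1$, a contradiction. So $T_1\cap T_2=\emptyset$. Since $V_1$ and $V_2$ both contain~$L$, either they are nested or $E_1\cap E_2=\emptyset$.

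Suppose that they are nested, say $V_1\subset\inr V_2$. The core of $V_1$ is essential in~$V_2$, because $L$ is. By (B), it is a core of~$V_2$. Hence an isotopy fixing $L$ takes $V_2$ to~$V_1$, and $L_{V_1}=L_{V_2}$.

Suppose that $E_1\cap E_2=\emptyset$. The torus $T_1$ lies in~$V_2$, whose fundamental group is cyclic, so it has a compressing disk in $\inr V_2$. This disk cannot lie in~$E_1$, so it is a meridian disk of $V_1$ missing~$E_2$. Thus $E_2$ lies in a ball in~$V_1$ (cf.~\cite[Proposition~2.1]{Bud06}). Let $\Sigma_1$ be the sphere obtained by untying~$V_1$. By~\eqref{eq:ball}, $\Sigma_1\sm\inr E_2$ is a $K$-torus in~$\Sigma_1$, with the same longitude as~$V_2$. The knot $L_{V_1}$ lies in this $K$-torus and, being $K$-free, is not essential in it. By~\eqref{eq:ball} again, untying this $K$-torus does not change the knot type. Consequently, $L_{V_1}$ is the knot obtained from $L$ by replacing \emph{both} $E_1$ and $E_2$ with solid tori in which the respective longitudes bound disks. By symmetry, so is~$L_{V_2}$.
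\end{proof}

Among the prime knots with at most $n$ crossings, let $P_n$ count all knots, $H_n$ the hyperbolic ones, $S_n$ the satellites, and $S_n(K)$ the satellites of~$K$. Put $\lambda=\limsup_{n\to\infty}P_n^{1/n}$. Welsh~\cite{Wel92} showed that $\lambda$ is finite, and Stoimenow~\cite{St04} that
\begin{equation}
\label{eq:lambda}
\lambda\le\frac{\sqrt{13681}+91}{20}<10.4.
\end{equation}
The three lemmas combine as follows. The count is that of~\cite{Mal18,Mal19}.

\begin{cor}
\label{cor:count}
Let a prime knot $K$ have a diagram with $k$ crossings and writhe~$w$, and put $c=4k+2|w|$. Then
\[
\limsup_{n\to\infty}\frac{S_n(K)}{P_n}\ge\frac1{1+\lambda^{c}}.
\]
\end{cor}

\begin{proof}
For each $K$-free prime knot with at most $n$ crossings, take a minimal diagram and tie $K$ at a belt given by Lemma~\ref{lem:belt}. By Lemma~\ref{lem:prime}, the result is a prime satellite of $K$ with at most $n+c$ crossings. By Lemma~\ref{lem:unique}, distinct knots give distinct results. Hence
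\[
P_n-S_n(K)-1\le S_{n+c}(K).
\]
Take any $\sigma>\limsup S_n(K)/P_n$. Since $P_n\to\infty$, for all large $n$ we have $S_n(K)+1\le\sigma P_n$, and so $P_n\le\sigma(P_n+P_{n+c})$. Thus $P_{n+c}/P_n\ge\sigma^{-1}-1$ for all large~$n$. This forces $\lambda^c\ge\sigma^{-1}-1$, that is, $\sigma\ge1/(1+\lambda^c)$.
\end{proof}

We obtain the first theorem of~\cite{BM19}, with $10^{16}$ in place of~$10^{17}$.

\begin{thm}
\label{th:hyp}
The ratio $H_n/P_n$ does not tend to~$1$. In fact,
\[
\limsup_{n\to\infty}\frac{S_n}{P_n}>\frac1{2\cdot10^{16}}
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{H_n}{P_n}<1-\frac1{2\cdot10^{16}}.
\]
\end{thm}

\begin{proof}
Apply Corollary~\ref{cor:count} to the figure-eight knot, the companion used in~\cite{Mal18}. Here $k=4$ and $w=0$, so $c=16$, and $1+10.4^{16}<2\cdot10^{16}$. This gives the first inequality. The second follows because satellites are not hyperbolic, so that $H_n\le P_n-S_n$.
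\end{proof}

The second theorem follows too. We pass from prime to arbitrary companions by cabling, as in~\cite{Mal19}.

\begin{thm}
\label{th:sat}
Let $K$ be a nontrivial knot with crossing number $\crn(K)$, and put $s(K)=\limsup_{n\to\infty}S_n(K)/P_n$. Then
\[
s(K)\ge\frac1{1+\lambda^{6(4\crn(K)+1)}}
\qquad\text{and}\qquad
s(K)>10^{-26\crn(K)}.
\]
In particular, $S_n(K)/P_n$ does not tend to~$0$. For prime $K$,
\[
s(K)\ge\frac1{1+\lambda^{6\crn(K)}}>10^{-7\crn(K)}.
\]
\end{thm}

\begin{proof}
For prime $K$, apply Corollary~\ref{cor:count} to a minimal diagram. Since $|w|\le k$, we have $c\le6\crn(K)$. The numerical bound follows from~\eqref{eq:lambda}.

For arbitrary $K$, double a minimal diagram and add one crossing between the two parallel strands. This gives a $2$-strand cable $K'$ of $K$ with $\crn(K')\le4\crn(K)+1$. Cable knots are prime~\cite[p.\,250, Satz~4]{Sch53}, and a satellite of $K'$ is a satellite of~$K$, because wrapping numbers multiply~\cite{Sch53}. So $s(K)\ge s(K')\ge1/(1+\lambda^{6(4\crn(K)+1)})$. By~\eqref{eq:lambda}, the last quantity exceeds $10^{-26\crn(K)}$ when $\crn(K)\ge4$. The only other nontrivial knot is the trefoil, for which the prime case gives $s(K)>10^{-21}$.
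\end{proof}

\begin{remark}
In~\cite{BM19} the two general bounds of Theorem~\ref{th:sat} are displayed as a chain, the first exceeding the second. That comparison concerns only~$\lambda$, and we have just checked it for every $K$ except the trefoil. For the trefoil it would require $\lambda<10$, which is more than~\eqref{eq:lambda} gives and which we do not claim. Both bounds on $s(K)$ hold for all nontrivial~$K$. Our argument does not decide the conjecture of~\cite{BM19} that $S_n(K)/P_n$ tends to~$1$.
\end{remark}

\end{document}
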